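\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ea}{\mathcal{E}_a}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\title{Goodness-of-Fit Testing with Partially Unknown Operators:\\ Sharp Separation Radii and the Price of Adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study goodness-of-fit testing in a Gaussian sequence model whose singular values are only observed with noise. We construct a test that uses no prior information on the operator and attains the minimax separation radius, uniformly over null hypotheses in an ellipsoid. This holds at every operator and for all noise levels, with constants depending only on the error probabilities. It removes the logarithmic factors from a theorem of Marteau and Sapatinas and answers a question of Kroll. We then fix the null hypothesis and determine the minimax radius over an arbitrary hyperrectangle of operators. Finally, for the one-sided and two-sided classes of operators, we find the exact order of the factor that must be lost against this local radius when the class is unknown. The factor is bounded if the operator is no noisier than the signal, and it can otherwise be a power of the ratio of the noise levels. A single test achieves it.
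\end{abstract}

\section{Introduction}

Suppose that we observe $(Y,X)=(Y_j,X_j)_{j\in\N}$ from the Gaussian sequence model (GSM)
\begin{equation}\label{model}
\begin{cases}
Y_j=b_j\theta_j+\eps\,\xi_j, & j\in\N,\\
X_j=b_j+\sigma\,\eta_j, & j\in\N.
\end{cases}
\end{equation}
The $\xi_j$ and $\eta_j$ are independent standard Gaussian variables, and $\eps,\sigma>0$ are known. Both the signal $\theta\in l^2(\N)$ and the sequence $b\in\B_+:=(0,\infty)^\N$ are unknown. We call $b$ the operator and write $\Pb_{\theta,b}$ for the law of the data. The GSM describes a linear inverse problem with known singular functions and measured singular values. Periodic deconvolution with an experimentally calibrated kernel is the standard example; there $b$ need not be monotone. Estimation of $\theta$ is treated in \cite{CH,JS}. Our concern is to test whether $\theta$ equals a given sequence $\theta_0$.

For a known operator, the minimax separation radius over an ellipsoid $\Ea$ with semi-axes $a_j^{-1}$ is well understood \cite{Baraud,ISS,LLM}. Marteau and Sapatinas \cite{MS} were the first to consider the GSM (\ref{model}). Their test does not depend on $b$. For $\theta_0\in\Ea$ and small $\sigma$, its squared separation radius is at most a constant times
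\begin{equation}\label{MSbound}
\inf_{D\in\N}\Big[\eps^2\Big(\sum_{j\le D\wedge M_1}b_j^{-4}\Big)^{1/2}+\big(\sigma^2\ln^{3/2}(1/\sigma)\vee a_{D\wedge M_0}^{-2}\big)\Big],
\end{equation}
where $M_0$ and $M_1$ are indices at which $b_j$ falls to the order $\sigma\sqrt{\ln j}$. Their lower bound has no logarithmic factors. Kroll \cite{Kroll} closed the gap under the additional assumption that $b$ is known up to a constant factor, and asked whether the logarithms are unavoidable without it. Schluttenhofer and Johannes \cite{SJ} introduced radii that depend on the individual null hypothesis $\theta_0$. Their non-adaptive tests also require the order of $b$, and their procedure that adapts to $b$ loses an iterated logarithm. A different model, in which $X$ is absent and $b$ lies in a finite dictionary, is studied in \cite{MS25}.

We prove three results. None of them assumes that $b$ is monotone or regular, or that a noise level is small.
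\begin{itemize}
\item The logarithms in (\ref{MSbound}) can be removed at no cost. One test, built without knowledge of $b$, is optimal at every $b$ (Theorem \ref{thm:uniform}).
\item For each $\theta_0$ we determine the minimax radius over any hyperrectangle of operators (Theorem \ref{thm:local}). On the classes used in \cite{MS,Kroll,SJ}, it can be polynomially smaller than the radius stated in \cite{SJ}; see Remark \ref{rem:SJ}.
\item One would like a single test to attain this local radius at every $b$. We show exactly when this is possible, and we determine the order of the loss when it is not (Theorem \ref{thm:price}).
\end{itemize}

Section \ref{s:setting} describes the setting and states the theorems. The tests are constructed in Section \ref{s:upper}. Section \ref{s:lower} contains the lower bounds and some specific cases, and Section \ref{s:remarks} lists what remains open. The proofs are in Section \ref{s:proofs}.

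We write $[D]=\{1,\dots,D\}$, $[0]=\emptyset$ and $\|x\|_S=(\sum_{j\in S}x_j^2)^{1/2}$, and $\|\cdot\|$ is the $l^2(\N)$-norm. Operations on sequences act coordinatewise, and a number is identified with the constant sequence. We use the conventions $\infty\cdot0=0$, $\inf\emptyset=\infty$, $a_0^{-2}=\infty$ and $a_\infty^{-2}=0$. The notation $x\asymp y$ means that $x/y$ is bounded above and below by positive constants.

\section{Minimax Goodness-of-Fit Testing}\label{s:setting}

\subsection{The Statistical Setting}

Let $(a_j)$ be positive and non-decreasing with $a_j\to\infty$, and let $\Ea=\{\delta:\sum_ja_j^2\delta_j^2\le1\}$. Given $\theta_0\in l^2(\N)$, we test
\[
H_0:\ \theta=\theta_0\qquad\text{versus}\qquad H_1:\ \theta-\theta_0\in\Ea,\quad\|\theta-\theta_0\|\ge r .
\]
Fix $\alpha,\beta\in(0,1)$ with $\alpha+\beta<1$. Throughout, $c$ and $C$ are positive constants that depend \emph{only on $\alpha$ and $\beta$}.

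A test is a measurable function $\Psi(Y,X)\in\{0,1\}$. It has \emph{level $\alpha$ on $\B\subset\B_+$} if $\Pb_{\theta_0,b}(\Psi=1)\le\alpha$ for all $b\in\B$. Its \emph{separation radius at $b$} is
\[
r(\Psi,\theta_0,b)=\inf\big\{r>0:\ \Pb_{\theta,b}(\Psi=0)\le\beta\ \text{ whenever }\theta-\theta_0\in\Ea,\ \|\theta-\theta_0\|\ge r\big\}.
\]
The \emph{minimax separation radius on $\B$} is
\[
\tilde r(\theta_0,\B)=\inf_\Psi\ \sup_{b\in\B}\ r(\Psi,\theta_0,b),
\]
where the infimum is over tests of level $\alpha$ on $\B$. For $b\in\B_+$ and $\kappa\in[0,\infty]^\N$, consider the hyperrectangle
\[
\B(b,\kappa)=\{b'\in\B_+:\ b_j\le b_j'\le(1+\kappa_j)b_j\ \text{ for all } j\}.
\]
The value $\kappa=0$ corresponds to a known operator. A constant $\kappa\in(0,\infty)$ gives the \emph{two-sided} classes of \cite{MS,Kroll,SJ}. The value $\kappa=\infty$ gives the \emph{one-sided} class $\{b'\ge b\}$, on which the ill-posedness is only bounded from above.

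\subsection{Summary of the Results}

In Section \ref{s:free} we define a test $\Psi^\star$ that depends on $a,\theta_0,\eps,\sigma,\alpha,\beta$ and on nothing else. Put
\begin{equation}\label{R}
R^2(b)=\max_{D\in\N}\Big[\eps^2\Big(\sum_{j\le D}b_j^{-4}\Big)^{1/2}\wedge a_D^{-2}\Big]\ \vee\ \max_{j\in\N}\Big[a_j^{-2}\Big(1\wedge\frac{\sigma^2}{b_j^2}\Big)\Big].
\end{equation}

\begin{thm}\label{thm:uniform}
Let $\eps,\sigma>0$.
\begin{itemize}
\item[(i)] For every $\theta_0\in\Ea$, the test $\Psi^\star$ has level $\alpha$ on $\B_+$, and
\[
r^2(\Psi^\star,\theta_0,b)\le C\,R^2(b)\qquad\text{for all } b\in\B_+ .
\]
\item[(ii)] For every $b\in\B_+$ there is a non-zero $\theta_0\in\Ea$ such that, for every $\kappa\in(0,1]$, every test $\Psi$ of level $\alpha$ on $\B(b,\kappa)$ satisfies $r^2(\Psi,\theta_0,b)\ge c\,\kappa^2R^2(b)$.
\end{itemize}
\end{thm}

In particular, on the class $\B=\{C_0b\le b'\le C_1b\}$ of \cite{MS}, with $0<C_0<C_1$, we have $\sup_{\theta_0\in\Ea}\tilde r^2(\theta_0,\B)\asymp R^2(b)$, with constants that also depend on $C_0$ and $C_1$. Table \ref{tab} evaluates (\ref{R}) in the four usual cases. Its entries are the lower bounds of \cite{MS}, which are therefore attained without knowing the type or the degree of ill-posedness.

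\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & $a_j\asymp j^s$ & $a_j\asymp e^{sj}$\\
\hline
$b_j\asymp j^{-t}$ & $\eps^{4s/(2s+2t+1/2)}\vee\sigma^{2[(s/t)\wedge1]}$ & $\eps^2\ln^{2t+1/2}(1/\eps)\vee\sigma^2$\\
\hline
$b_j\asymp e^{-tj}$ & $\ln^{-2s}(1/\eps)\vee\ln^{-2s}(1/\sigma)$ & $\eps^{2s/(s+t)}\vee\sigma^{2[(s/t)\wedge1]}$\\
\hline
\end{tabular}
\caption{The order of $R^2(b)$ for $s,t>0$ and $\eps,\sigma\le1/2$.}\label{tab}
\end{table}

Theorem \ref{thm:uniform} concerns the hardest null hypothesis in $\Ea$. For an individual $\theta_0$, define, for $D\ge0$,
\begin{equation}\label{V}
V_D=\min_{S\subset[D]}\Bigg\{\Bigg(\sum_{j\le D}\frac{\big(\eps^2+\sigma^2\theta_{0,j}^2\one\{j\notin S\}\big)^2}{b_j^4}\Bigg)^{1/2}+\sum_{j\in S}\kappa_j^2\theta_{0,j}^2\Bigg\},
\end{equation}
and set
\begin{equation}\label{rho}
\rho_\kappa^2(b)=\min_{D\ge0}\big[V_D\vee a_{D+1}^{-2}\big].
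\end{equation}
This quantity is non-increasing in each $b_j$. For $\kappa=\infty$ the minimum in (\ref{V}) is attained at $S=\emptyset$.

\begin{thm}\label{thm:local}
For all $\eps,\sigma>0$, $\theta_0\in l^2(\N)$, $b\in\B_+$ and $\kappa\in[0,\infty]^\N$,
\[
c\,\rho_\kappa^2(b)\le\tilde r^2\big(\theta_0,\B(b,\kappa)\big)\le C\,\rho_\kappa^2(b).
\]
\end{thm}

We now ask whether one test can attain $\rho_\kappa(b)$ for all $b$ at once. We consider the two-sided scale $\kappa=1$ and the one-sided scale $\kappa=\infty$. (A different constant $\kappa\in(0,\infty)$ changes $\rho_1$ only by a constant factor.) Let
\[
u_j=\theta_{0,j}^2+\frac{\eps^2}{\sigma^2},\qquad
\lambda_j=\begin{cases}1+\sigma^2\theta_{0,j}^2/\eps^2&\text{if }\kappa=1,\\ 1&\text{if }\kappa=\infty,\end{cases}
\]
and, with the supremum taken over finite non-empty sets $S\subset\N$,
\begin{equation}\label{Pi}
\Pi_\kappa=1\vee\sup_S\ \min\Bigg\{\Big(\sum_{j\in S}\lambda_j^4\Big)^{1/4},\ \frac{a_{\max S}^{-2}}{\|u\|_S}\Bigg\}.
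\end{equation}
Since $u_j\ge\eps^2/\sigma^2$, we have $\Pi_\kappa\le1\vee\sigma^2/(a_1\eps)^2$. Finally, let $m(b)=\inf\{j:b_j<\sigma\}$.

\begin{thm}\label{thm:price}
Let $\eps,\sigma>0$, $\theta_0\in l^2(\N)$ and $\kappa\in\{1,\infty\}$.
\begin{itemize}
\item[(i)] The test $\Psi^\star$ has level $\alpha$ on $\B_+$, and for all $b\in\B_+$,
\[
r^2(\Psi^\star,\theta_0,b)\le C\min\big\{\rho_\kappa^2(b)\vee a_{m(b)}^{-2},\ \Pi_\kappa\,\rho_\kappa^2(b)\big\}.
\]
\item[(ii)] Every test $\Psi$ of level $\alpha$ on $\B_+$ satisfies
\[
\sup_{b\in\B_+}\frac{r^2(\Psi,\theta_0,b)}{\rho_\kappa^2(b)}\ge c\,\Pi_\kappa .
\]
\end{itemize}
\end{thm}

Thus simultaneous local optimality is possible if and only if $\Pi_\kappa$ stays bounded. This is the case for every $\theta_0$ when $\sigma/\eps$ is bounded, as in the calibration experiment described in \cite{MS}, where $\sigma=\eps$. For any noise levels, $\Psi^\star$ loses only a constant at those $b$ for which $b_j\ge\sigma$ up to the optimal bandwidth in (\ref{rho}).

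\section{Upper Bounds on the Separation Radius}\label{s:upper}

We put $\gamma=(\alpha\wedge\beta)/6$.

\subsection{A Test for a Given Class of Operators}

Suppose that the true operator is known to lie in $\B(b,\kappa)$. Let $D$ and $S\subset[D]$ attain the minima in (\ref{rho}) and (\ref{V}). For $j\le D$, set
\[
G_j=\begin{cases}(Y_j-\theta_{0,j}X_j)/b_j,&j\notin S,\\ (Y_j-\theta_{0,j}b_j)/b_j,&j\in S.\end{cases}
\]
The variances of the $G_j$ are known, and we define
\[
\Psi_{b,\kappa}=\one\Big\{\sum_{j\le D}\big(G_j^2-\Var G_j\big)>4\gamma^{-1/2}\rho_\kappa^2(b)\Big\}.
\]
Outside $S$ the operator is taken from the data, which adds variance. This centring is the one used in \cite{Kroll,SJ}. On $S$ it is taken from the class, which adds bias, as in \cite{MS25}. The optimal test needs both.

\begin{proposition}\label{p:class}
The test $\Psi_{b,\kappa}$ has level $\alpha$ on $\B(b,\kappa)$, and $r^2(\Psi_{b,\kappa},\theta_0,b')\le(3+48/\gamma)\rho_\kappa^2(b)$ for all $b'\in\B(b,\kappa)$.
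\end{proposition}

\subsection{A Test Free of the Operator}\label{s:free}

We begin with the sample cloning device of \cite{Tsybakov}, which was brought to this model in \cite{Kroll}. Let $(\zeta_j)$ be an auxiliary sequence of independent standard Gaussian variables, and put $X'=X+\sigma\zeta$ and $X''=X-\sigma\zeta$. Then $Y$, $X'$ and $X''$ are independent. Let
\[
\tau_j^2=\eps^2+2\sigma^2\theta_{0,j}^2\in[\sigma^2u_j,\,2\sigma^2u_j],\qquad Z_j=\frac{Y_j-\theta_{0,j}X_j''}{\tau_j}.
\]
The $Z_j$ are independent of each other and of $X'$, and $Z_j\sim\mathcal N(\mu_j,1)$ with $\mu_j=b_j(\theta_j-\theta_{0,j})/\tau_j$. All tuning is done with $X'$.

\medskip\noindent\emph{A quadratic statistic.} Define
\[
\hat b_j=|X_j'|\vee\sigma,\qquad\hat v_j=\tau_j^2/\hat b_j^2,\qquad\hat\rho^2=\min_{D\ge0}\big[\|\hat v\|_{[D]}\vee a_{D+1}^{-2}\big].
\]
Let $\hat D$ be the smallest minimizer, and let $T=\sum_{j\le\hat D}\hat v_j(Z_j^2-1)$.

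\medskip\noindent\emph{Two quartic statistics.} Let $K=(8/\gamma)^{1/2}$. The set $\hat H=\{j:\hat b_j\le K\sigma\}$ collects the frequencies at which $b_j$ may be lost in the noise. For $\kappa\in\{1,\infty\}$, list $\hat H$ in increasing order, and let $\hat S_\kappa$ be the longest initial segment with $\sum_{j\in\hat S_\kappa}\lambda_j^4\le\Pi_\kappa^4$. It is finite, and may be empty. Put
\[
U_\kappa=\sum_{j\in\hat S_\kappa}\lambda_j^2\,(Z_j^4-3).
\]
Such statistics are classical for alternatives separated in the $l^4$-norm \cite{IS}. That norm arises here from the Cauchy--Schwarz inequality, when the weights $b_j^{-2}$ cannot be estimated.

\medskip\noindent\emph{The test.} Let $\Psi'=1$ if $T>4\gamma^{-1/2}\hat\rho^2$, or if $U_\kappa>10\gamma^{-1/2}\Pi_\kappa^2$ for some $\kappa\in\{1,\infty\}$. Otherwise let $\Psi'=0$. Integrating over $\zeta$ gives the non-randomized test
\[
\Psi^\star=\one\big\{\Pb(\Psi'=1\mid Y,X)>1/2\big\}.
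\]

\begin{proposition}\label{p:free}
The test $\Psi^\star$ has level $\alpha$ on $\B_+$. For $\kappa\in\{1,\infty\}$ and all $b\in\B_+$,
\[
r^2(\Psi^\star,\theta_0,b)\le C\Big\{\rho_\kappa^2(b)+\big[a_{m(b)}^{-2}\wedge\Pi_\kappa\rho_\kappa^2(b)\big]\Big\}.
\]
\end{proposition}

\begin{remark}
The logarithms in (\ref{MSbound}) come from controlling the ratios $X_j/b_j$ simultaneously over the whole band. We never do this. Given $X'$, the null law of our statistics does not depend on $b$. Under the alternative, it suffices that the indices at which $\hat b_j$ is far too large carry at most half of $\|\theta-\theta_0\|^2$, and this follows from Markov's inequality.
\end{remark}

\section{Lower Bounds on the Separation Radius}\label{s:lower}

Below, $q=q(\alpha,\beta)\in(0,1]$ is the constant of Lemma \ref{l:mix}.

\subsection{A Given Class of Operators}

We separate the two sources of noise by setting
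\[
A_D=\eps^2\|b^{-2}\|_{[D]},\qquad
B_D=\min_{S\subset[D]}\Big\{\sigma^2\|\theta_0^2b^{-2}\|_{[D]\setminus S}+\sum_{j\in S}\kappa_j^2\theta_{0,j}^2\Big\}.
\]
Then
\begin{equation}\label{AB}
A_D\vee B_D\le V_D\le A_D+B_D .
\end{equation}

\begin{proposition}\label{p:lower}
Let $\Psi$ have level $\alpha$ on $\B(b,\kappa)$. For every $D\in\N$,
\begin{itemize}
\item[(i)] $r^2(\Psi,\theta_0,b)\ge q\,(A_D\wedge a_D^{-2})$;
\item[(ii)] $\sup_{b'\in\B(b,\kappa)}r^2(\Psi,\theta_0,b')\ge\frac q{16}\,(B_D\wedge a_D^{-2})$.
\end{itemize}
\end{proposition}

Part (i) is the known-operator bound of \cite{Baraud,LLM}. In part (ii), the signal and the operator are perturbed together so that the law of $Y$ does not change.

\subsection{An Unknown Class of Operators}

\begin{proposition}\label{p:price}
Let $\kappa\in\{1,\infty\}$ and let $\Psi$ have level $\alpha$ on $\B_+$. For every finite non-empty $S\subset\N$ there is $b\in\B_+$ such that
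\[
r^2(\Psi,\theta_0,b)\ge c\,\min\Bigg\{\Big(\sum_{j\in S}\lambda_j^4\Big)^{1/4},\ \frac{a_{\max S}^{-2}}{\|u\|_S}\Bigg\}\,\rho_\kappa^2(b).
\]
\end{proposition}

The proof uses a sparse prior in the style of \cite{IS,Baraud}. On $S$ the operator is of order $\sigma$, except at a few random frequencies where it is smaller and the signal departs from $\theta_0$. The operator is arbitrary beyond a finite index, so it may be taken to tend to zero.

\subsection{Specific Cases}

In the next statement, the implied constants may depend on $s$, $t$, $p$, $\kappa$ and on the constants in the assumptions.

\begin{proposition}\label{p:cases}
\begin{itemize}
\item[(i)] Let $a_j\asymp j^s$, $b_j\asymp j^{-t}$ and $|\theta_{0,j}|\asymp j^{-p}$, where $s>0$ and $s+1/2<p<t+1/4$. For $\eps,\sigma\le1/2$,
\[
\rho_\kappa^2(b)\asymp\eps^{\frac{4s}{2s+2t+1/2}}\vee
\begin{cases}\sigma^{\frac{4p-2}{2t-1/2}}&\text{if $\kappa\in(0,\infty)$ is constant},\\[1mm]
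\sigma^{\frac{4s}{2s+2t-2p+1/2}}&\text{if }\kappa=\infty.\end{cases}
\]
\item[(ii)] Let $\theta_0=0$, $s>0$ and $\sigma\ge2\eps$. Then $\Pi_1=\Pi_\infty$. Their common order is $(\sigma/\eps)^{2/(8s+3)}$ if $a_j\asymp j^s$, and $\ln^{1/4}(\sigma/\eps)$ if $a_j\asymp e^{sj}$.
\item[(iii)] Let $a_j\asymp j^s$ and $|\theta_{0,j}|\asymp j^{-p}$, where $s>0$ and $p>s\vee1/2$. For $\sigma\ge2\eps$, we have $\Pi_1\asymp(\sigma/\eps)^{(2p-2s)/(2p-s)}$.
\end{itemize}
\end{proposition}

\begin{remark}\label{rem:SJ}
The radius obtained in \cite{SJ} has the form of $\rho_\infty$. Theorem 2.1 of that preprint asserts, under a balance condition, that it is a lower bound on two-sided classes. This is not so in general. Take $(s,p,t)=(1,2,3)$ in part (i), with $\eps$ small. Then $\rho_\infty^2\asymp\sigma^{8/9}$, whereas $\Psi_{b,\kappa}$ achieves $\sigma^{12/11}$ on any two-sided class. Our upper bound uses only tail bounds on $\theta-\theta_0$, so it also covers the alternatives of \cite{SJ}. The argument there keeps the same operator under both hypotheses and treats $Y-\theta_0X$ as a sufficient statistic, which it is not in that case. The upper bounds of \cite{SJ} are unaffected, and Theorem \ref{thm:local} shows that their formula is the minimax radius on one-sided classes.
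\end{remark}

\section{Concluding Remarks}\label{s:remarks}

Ignorance of the operator costs only a constant for the hardest null hypothesis in the ellipsoid, and it costs the factor $\Pi_\kappa$ for an individual one. We do not settle the following questions.
\begin{itemize}
\item \textbf{Monotone operators.} The operators in Proposition \ref{p:price} are in general not monotone. If the supremum in Theorem \ref{thm:price}(ii) is restricted to non-increasing $b$, the loss may be smaller than $\Pi_\kappa$, and we have not determined it. Iterated logarithmic losses for some families are discussed in \cite{SJ}.
\item \textbf{Unknown smoothness.} As in \cite{MS,Kroll}, our tests depend on the sequence $a$.
\item \textbf{Constants.} Our constants are explicit but crude. Sharp asymptotics in the sense of \cite{ISS} would need a finer analysis.
\end{itemize}

\section{Appendix: Proofs}\label{s:proofs}

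We write $\delta=\theta-\theta_0$. If $\delta\in\Ea$, then $\sum_{j>D}\delta_j^2\le a_{D+1}^{-2}$ for all $D\ge0$.

\subsection{Useful Lemmas}

\begin{lemma}\label{l:bal}
If $0=W_0<W_1\le W_2\le\cdots$, then
\[
\min_{D\ge0}\big[W_D\vee a_{D+1}^{-2}\big]=\max_{D\ge1}\big[W_D\wedge a_D^{-2}\big].
\]
\end{lemma}

\begin{proof}
Let $d\ge0$ be the largest index with $W_d\le a_d^{-2}$. By monotonicity, both sides equal $W_d\vee a_{d+1}^{-2}$.
\end{proof}

The lemma applies to $V_D$, to $A_D$ and to $\|\hat v\|_{[D]}$.

\begin{lemma}\label{l:quad}
Let $(G_j)$ be finitely many independent Gaussian variables with $\sum_j(\Var G_j)^2\le W^2$, where $W>0$. Put $T=\sum_j(G_j^2-\Var G_j)$ and $Q=\sum_j(\E G_j)^2$.
\begin{itemize}
\item[(a)] If $Q\le W$, then $\Pb(T>4\gamma^{-1/2}W)\le\gamma$.
\item[(b)] If $Q\ge24W/\gamma$, then $\Pb(T\le4\gamma^{-1/2}W)\le\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
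We have $\E T=Q$ and $\Var T\le2W^2+4WQ$, and we apply Chebyshev's inequality. In (a), the threshold exceeds $Q$ by at least $3\gamma^{-1/2}W$, so the probability is at most $6\gamma/9$. In (b), the threshold is at most $Q/2$, so the probability is at most $4\cdot6WQ/Q^2\le\gamma$.
\end{proof}

\begin{lemma}\label{l:quart}
Let $Z_j\sim\mathcal N(\mu_j,1)$ be finitely many independent variables, and let $w_j\ge0$ satisfy $\sum_jw_j^2\le W^2$, where $W>0$. Put $U=\sum_jw_j(Z_j^4-3)$ and $L=(1120/\gamma)^2$.
\begin{itemize}
\item[(a)] If $\mu=0$, then $\Pb(U>10\gamma^{-1/2}W)\le\gamma$.
\item[(b)] If $\sum_jw_j\mu_j^4\ge LW$, then $\Pb(U\le10\gamma^{-1/2}W)\le\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The mean of $U$ is $M=\sum_jw_j(\mu_j^4+6\mu_j^2)$, and $\Var Z_j^4=96+384\mu_j^2+168\mu_j^4+16\mu_j^6$. Since $w_j\le W$ and $w_j^2\mu_j^6\le W^{1/2}(w_j\mu_j^4)^{3/2}$,
\[
\Var U\le96W^2+168WM+16W^{1/2}M^{3/2}.
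\]
Chebyshev's inequality gives (a). In (b) we have $M\ge LW$, so the threshold is at most $M/2$. The probability is therefore at most $4(96L^{-2}+168L^{-1}+16L^{-1/2})\le1120L^{-1/2}=\gamma$.
\end{proof}

\begin{lemma}\label{l:mom}
For every $j$, we have $\E\hat b_j^2\le4(b_j\vee\sigma)^2$ and $\E\hat b_j^{-4}\le86(b_j\vee\sigma)^{-4}$.
\end{lemma}

\begin{proof}
Since $X_j'\sim\mathcal N(b_j,2\sigma^2)$, we have $\E\hat b_j^2\le b_j^2+3\sigma^2$. The second bound is clear if $b_j\le\sigma$. Otherwise let $x=b_j/\sigma$. Then $\Pb(X_j'<b_j/2)\le\frac12e^{-x^2/16}$, and hence
\[
\E(b_j/\hat b_j)^4\le16+\tfrac12x^4e^{-x^2/16}\le16+\tfrac12(32/e)^2\le86.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:mix}
There is $q=q(\alpha,\beta)\in(0,1]$ with the following property. Let $J\subset\N$ be finite and let $\omega=(\omega_j)_{j\in J}$ have independent coordinates. Let $(\theta^\omega,b^\omega)$ coincide with $(\theta_0,b^0)$ outside $J$, and suppose that
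\[
\Big(\frac{b_j^\omega\theta_j^\omega-b_j^0\theta_{0,j}}{\eps},\ \frac{b_j^\omega-b_j^0}{\sigma}\Big)=\omega_j\Delta_j,\qquad j\in J,
\]
for fixed vectors $\Delta_j\in\mathbb R^2$. Assume one of the following:
\begin{itemize}
\item[(a)] the $\omega_j$ are uniform on $\{-1,1\}$, and $\sum_j|\Delta_j|^4\le q^2$;
\item[(b)] the $\omega_j$ are Bernoulli with parameters $\pi_j$, $\sum_j\pi_j^2\le1$, and $|\Delta_j|^2\le2q^2$ for all $j$.
\end{itemize}
If $\Pb(\omega\in\mathcal A)\ge1/16$ and $\Pb_{\theta_0,b^0}(\Psi=1)\le\alpha$, then $\Pb_{\theta^\omega,b^\omega}(\Psi=0)>\beta$ for some $\omega\in\mathcal A$.
\end{lemma}

\begin{proof}
Consider the mixture of the laws $\Pb_{\theta^\omega,b^\omega}$, with $\omega$ conditioned on $\mathcal A$, and let $\mathcal L$ be its density with respect to $\Pb_{\theta_0,b^0}$. Let $\omega'$ be an independent copy of $\omega$, and put $\Gamma=\sum_j\omega_j\omega_j'|\Delta_j|^2$. The formula for Gaussian shifts gives
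\[
\E_{\theta_0,b^0}\mathcal L^2-1=\E\big[e^\Gamma-1\mid\omega,\omega'\in\mathcal A\big]\le256\,\E|e^\Gamma-1| .
\]
In case (a), $\E e^\Gamma\ge1$ and $\E e^{2\Gamma}=\prod_j\cosh(2|\Delta_j|^2)\le e^{2q^2}$. Hence $\E|e^\Gamma-1|\le(e^{2q^2}-1)^{1/2}$. In case (b), $\Gamma\ge0$ and
\[
\E e^\Gamma\le\prod_j\big(1+\pi_j^2(e^{2q^2}-1)\big)\le\exp(e^{2q^2}-1).
\]
Choose $q$ so small that $\E_{\theta_0,b^0}\mathcal L^2-1\le(1-\alpha-\beta)^2$ in both cases. The total variation distance is then at most $(1-\alpha-\beta)/2$. Under the mixture, $\{\Psi=0\}$ therefore has probability at least $1-\alpha-(1-\alpha-\beta)/2>\beta$.
\end{proof}

\subsection{Upper Bounds}

\subsubsection{Proof of Proposition \ref{p:class}}

Write $\rho=\rho_\kappa(b)$ and let $b'\in\B(b,\kappa)$. Under $\Pb_{\theta,b'}$ the $G_j$ are independent and Gaussian, with
\[
\Var G_j=\frac{\eps^2+\sigma^2\theta_{0,j}^2\one\{j\notin S\}}{b_j^2},\qquad
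\E G_j=\frac{b_j'}{b_j}\,\delta_j+e_j,\qquad e_j=\Big(\frac{b_j'}{b_j}-1\Big)\theta_{0,j}\one\{j\in S\}.
\]
By the choice of $D$ and $S$, we have $\sum_j(\Var G_j)^2\le\rho^4$ and $\sum_je_j^2\le\rho^2$. Apply Lemma \ref{l:quad} with $W=\rho^2$. Under $H_0$ we have $Q\le\rho^2$, which gives the level. If $\delta\in\Ea$, then $b_j'\ge b_j$ and $(x+y)^2\ge x^2/2-y^2$ give
\[
Q\ge\tfrac12\sum_{j\le D}\delta_j^2-\rho^2\ge\tfrac12\|\delta\|^2-\tfrac32\rho^2 .
\]
This is at least $24\rho^2/\gamma$ when $\|\delta\|^2\ge(3+48/\gamma)\rho^2$. \hfill$\Box$

\subsubsection{Proof of Proposition \ref{p:free}}

By Markov's inequality, each error probability of $\Psi^\star$ is at most twice that of $\Psi'$. It suffices to bound the latter by $3\gamma$.

Conditionally on $X'$, Lemma \ref{l:quad} applies to $T$, with $G_j=\hat v_j^{1/2}Z_j$ for $j\le\hat D$ and $W=\hat\rho^2$. Lemma \ref{l:quart} applies to $U_\kappa$, with $w_j=\lambda_j^2$ and $W=\Pi_\kappa^2$. Under $H_0$ we have $\mu=0$ whatever $b$ is, so $\Psi'$ has level $3\gamma$ on $\B_+$.

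Now fix $b$, $\kappa\in\{1,\infty\}$ and a non-zero $\delta\in\Ea$. Abbreviate $\rho=\rho_\kappa(b)$, $\Pi=\Pi_\kappa$, $\hat S=\hat S_\kappa$ and $m=m(b)$. Let $D$ attain the minimum in (\ref{rho}).

\medskip\noindent\emph{Step 1: two deterministic bounds.} Put $v_j=\sigma^2u_j/b_j^2$ and $\bar v_j=\sigma^2u_j/(b_j\vee\sigma)^2$. We claim that
\begin{equation}\label{det}
\|\bar v\|_{[D]}\le\rho^2\qquad\text{and}\qquad\|v/\lambda\|_{[D]}\le\rho^2 .
\end{equation}
For every $S\subset[D]$,
\[
\bar v_j\le\frac{\eps^2+\sigma^2\theta_{0,j}^2\one\{j\notin S\}}{b_j^2}+\theta_{0,j}^2\one\{j\in S\}.
\]
Since $\kappa\ge1$, the triangle inequality gives $\|\bar v\|_{[D]}\le V_D\le\rho^2$. Moreover, $\|v/\lambda\|_{[D]}$ equals $V_D$ if $\kappa=\infty$, and it equals $A_D\le V_D$ if $\kappa=1$.

\medskip\noindent\emph{Step 2: a good event.} By Lemma \ref{l:mom}, $\E\hat v_j^2\le344\,\bar v_j^2$. Hence
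\[
\E\hat\rho^4\le\E\|\hat v\|_{[D]}^2+a_{D+1}^{-4}\le345\rho^4 .
\]
Call $j$ \emph{regular} if $\hat b_j\le K(b_j\vee\sigma)$. By Lemma \ref{l:mom} again, $j$ is irregular with probability at most $4/K^2=\gamma/2$. The sum of $\delta_j^2$ over the irregular indices thus has mean at most $\gamma\|\delta\|^2/2$. By Markov's inequality, the event
\[
\Omega=\big\{\hat\rho^2\le19\gamma^{-1/2}\rho^2\big\}\cap\Big\{\sum_{j\text{ regular}}\delta_j^2\ge\tfrac12\|\delta\|^2\Big\}
\]
has probability at least $1-2\gamma$. It depends only on $X'$.

\medskip\noindent\emph{Step 3: the energy that escapes both statistics.} Suppose that $\Omega$ occurs and that
\begin{equation}\label{fail}
Q:=\sum_{j\le\hat D}\frac{b_j^2}{\hat b_j^2}\,\delta_j^2<\frac{24}\gamma\,\hat\rho^2
\qquad\text{and}\qquad\sum_{j\in\hat S}\lambda_j^2\mu_j^4<L\,\Pi^2 .
\end{equation}
Let $E_1$ and $E_2$ be the sums of $\delta_j^2$ over the regular indices with $b_j\ge\sigma$ and with $b_j<\sigma$, respectively. The indices counted in $E_1$ satisfy $\hat b_j\le Kb_j$, so
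\[
E_1\le K^2Q+a_{\hat D+1}^{-2}\le(1+24K^2/\gamma)\,\hat\rho^2 .
\]
The indices counted in $E_2$ satisfy $j\ge m$, so $E_2\le a_m^{-2}$. They also belong to $\hat H$, and this yields a second bound on $E_2$.

Consider first $\hat S$. We have $\delta_j^2=\tau_j^2\mu_j^2/b_j^2\le2v_j\mu_j^2$. The Cauchy--Schwarz inequality, (\ref{det}) and (\ref{fail}) give
\[
\sum_{j\in\hat S}\delta_j^2\le2\,\|v/\lambda\|_{[D]}\Big(\sum_{j\in\hat S}\lambda_j^2\mu_j^4\Big)^{1/2}+a_{D+1}^{-2}\le(2\sqrt L\,\Pi+1)\rho^2 .
\]
Next, if $\hat H\setminus\hat S$ is not empty, let $k$ be its smallest element and put $S'=\hat S\cup\{k\}$. By the maximality of $\hat S$, we have $(\sum_{j\in S'}\lambda_j^4)^{1/4}>\Pi$. The definition (\ref{Pi}) then forces $a_k^{-2}\le\Pi\|u\|_{S'}$. On $\hat H$ we have $\hat v_j\ge u_j/K^2$, so Lemma \ref{l:bal} gives
\[
\hat\rho^2\ge\|\hat v\|_{[k]}\wedge a_k^{-2}\ge\frac{a_k^{-2}}{K^2\Pi}.
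\]
Consequently $\sum_{j\in\hat H\setminus\hat S}\delta_j^2\le a_k^{-2}\le K^2\Pi\hat\rho^2$. On $\Omega$, these bounds combine to give
\begin{equation}\label{energy}
\|\delta\|^2\le2(E_1+E_2)\le C\big\{\rho^2+[a_m^{-2}\wedge\Pi\rho^2]\big\}.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.} Suppose that $\|\delta\|^2$ exceeds the right-hand side of (\ref{energy}). Then, everywhere on $\Omega$, one of the inequalities in (\ref{fail}) is false. By part (b) of Lemma \ref{l:quad} or of Lemma \ref{l:quart}, we get $\Pb_{\theta,b}(\Psi'=0\mid X')\le\gamma$ on $\Omega$. Hence $\Pb_{\theta,b}(\Psi'=0)\le3\gamma$. \hfill$\Box$

\subsection{Lower Bounds}

\subsubsection{Proof of Proposition \ref{p:lower}}

In both parts, the $\omega_j$ are uniform on $\{-1,1\}$.

(i) Take $J=[D]$ and $b^\omega=b^0=b$. Put
\[
w_j=\eps^2/b_j^2,\qquad x_j=q\,(A_D\wedge a_D^{-2})\,w_j^2/A_D^2,\qquad\theta_j^\omega=\theta_{0,j}+\omega_j\sqrt{x_j}.
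\]
Then $\|\theta^\omega-\theta_0\|^2=q(A_D\wedge a_D^{-2})$, and so $\theta^\omega-\theta_0\in\Ea$. Also $\sum_j|\Delta_j|^4=\sum_jx_j^2/w_j^2\le q^2$. Lemma \ref{l:mix}(a), with $\mathcal A=\{-1,1\}^J$, gives the claim.

(ii) We may assume that $B:=B_D>0$. For $j\in J=\{j\le D:\theta_{0,j}\ne0\}$, put
\[
w_j=\sigma^2\theta_{0,j}^2/b_j^2,\qquad g_j=\kappa_j^2\theta_{0,j}^2,\qquad y_j=g_j\wedge(w_j^2/B).
\]
Let $S=\{j\in J:g_j<w_j^2/B\}$ and $z=\|w\|_{J\setminus S}/B$. The definition of $B_D$ gives $\sum_{j\in S}g_j\ge B(1-z)$, and therefore
\[
\sum_{j\in J}y_j\ge B(1-z+z^2)\ge\tfrac34B .
\]
Choose $\ell>0$ so that $x_j=\ell y_j$ satisfies $\sum_jx_j=\frac q8(B\wedge a_D^{-2})$. Then $\ell\le q/6$, so that
\[
x_j\le g_j/4,\qquad\sum_jx_j^2/w_j^2\le\frac\ell B\sum_jx_j\le q^2 .
\]
Let $d_j=b_j\sqrt{x_j}/|\theta_{0,j}|$, so that $2d_j\le\kappa_jb_j$. Set $b^0=b$ outside $J$, and for $j\in J$ set
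\[
b_j^0=b_j+d_j,\qquad b_j^\omega=b_j^0+\omega_jd_j,\qquad\theta_j^\omega=\theta_{0,j}\,b_j^0/b_j^\omega .
\]
The operators $b^0$ and $b^\omega$ lie in $\B(b,\kappa)$. The mean of $Y$ is unchanged, so $\Delta_j=(0,d_j/\sigma)$ and $|\Delta_j|^2=x_j/w_j$. Thus condition (a) of Lemma \ref{l:mix} holds. Moreover,
\[
(\theta_j^\omega-\theta_{0,j})^2=\theta_{0,j}^2d_j^2/(b_j^\omega)^2\le x_j,
\]
with equality when $\omega_j=-1$. Hence $\theta^\omega-\theta_0\in\Ea$. The set $\mathcal A=\{\sum_j\omega_jx_j\le0\}$ has probability at least $1/2$, and on it $\|\theta^\omega-\theta_0\|^2\ge\frac12\sum_jx_j$. Lemma \ref{l:mix} completes the proof. \hfill$\Box$

\subsubsection{Proof of Proposition \ref{p:price}}

Write $\Lambda=(\sum_{j\in S}\lambda_j^4)^{1/4}$, $\nu=\|u\|_S$ and $P=\Lambda\wedge(a_{\max S}^{-2}/\nu)$.

\medskip\noindent\emph{The null operator.} Choose $D\ge\max S$ with $a_{D+1}^{-2}\le\nu$. Let $b_j^0=q\sigma$ on $S$. On $[D]\setminus S$, take $b_j^0$ so large that $\|\sigma^2u/(b^0)^2\|_{[D]\setminus S}\le\nu$. Beyond $D$, choose $b^0_j>0$ arbitrarily.

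\medskip\noindent\emph{The prior.} For $j\in S$, put $\pi_j=\lambda_j^2/\Lambda^2$ and $h_j=(P\nu\pi_j/32)^{1/2}$. Note that $\sum_j\pi_j^2=1$. Let the $\omega_j$ be independent Bernoulli variables with parameters $\pi_j$. If $\omega_j=0$, coordinate $j$ is left unchanged. If $\omega_j=1$, set
\[
\theta_j^\omega=\theta_{0,j}+\operatorname{sgn}(\theta_{0,j})\,h_j,\qquad
b_j^\omega=q\,\frac{\sigma|\theta_{0,j}|+(\eps\wedge\sigma h_j)}{|\theta_{0,j}|+h_j}\in(0,q\sigma],
\]
where $\operatorname{sgn}(0)=1$. The mean of $Y_j$ then moves by $q(\eps\wedge\sigma h_j)\le q\eps$, and that of $X_j$ by at most $q\sigma$. Thus condition (b) of Lemma \ref{l:mix} holds.

Let $F=\sum_j\pi_j\omega_j$ and
\[
\mathcal A=\Big\{\tfrac12\le F\le32,\ \ \sum_{j\in S}\omega_ju_j\le32\nu\Big\}.
\]
We have $\E F=1$ and $\E F^2\le2$, so $\Pb(F\ge1/2)\ge1/8$ by the Paley--Zygmund inequality. By the Cauchy--Schwarz inequality, $\E\sum_j\omega_ju_j\le\nu$. Two applications of Markov's inequality give $\Pb(\omega\in\mathcal A)\ge1/8-2/32=1/16$.

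For $\omega\in\mathcal A$, we have $\|\theta^\omega-\theta_0\|^2=P\nu F/32\in[P\nu/64,\,P\nu]$. Since $P\nu\le a_{\max S}^{-2}$, it follows that $\theta^\omega-\theta_0\in\Ea$. By Lemma \ref{l:mix}, some $\omega\in\mathcal A$ satisfies
\begin{equation}\label{hard}
r^2(\Psi,\theta_0,b^\omega)\ge P\nu/64 .
\end{equation}

\medskip\noindent\emph{The local radius at $b^\omega$.} Let $v_j=\sigma^2u_j/(b_j^\omega)^2$ for $j\in S$. If $\omega_j=0$ or $\sigma h_j\le\eps$, then $b_j^\omega=q\sigma$ and $v_j=q^{-2}u_j$. Otherwise $b_j^\omega\ge q\sigma\sqrt{u_j}/(|\theta_{0,j}|+h_j)$. In all cases,
\[
v_j\le2q^{-2}(u_j+\omega_jh_j^2).
\]
Evaluate the expression in (\ref{V}) at the empty set if $\kappa=\infty$, and at the set $\{j\in S:\omega_j=1\}$ if $\kappa=1$. In either case, an index with $\omega_j=1$ contributes $(v_j/\lambda_j)^2$ to the first sum. Since $\lambda_j\ge1$ and $\theta_{0,j}^2\le u_j$, we obtain
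\[
V_D\le\nu+2q^{-2}\big(\nu+\|\omega h^2/\lambda\|_S\big)+\sum_{j\in S}\omega_ju_j .
\]
Because $\pi_j^2/\lambda_j^2=\pi_j/\Lambda^2$ and $P\le\Lambda$,
\[
\|\omega h^2/\lambda\|_S^2=\Big(\frac{P\nu}{32}\Big)^2\frac F{\Lambda^2}\le\nu^2 .
\]
Hence $\rho_\kappa^2(b^\omega)\le(33+4q^{-2})\nu$. Together with (\ref{hard}), this proves the proposition. \hfill$\Box$

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The upper bound is Proposition \ref{p:class}. By (\ref{AB}) and Proposition \ref{p:lower}, for every $D\in\N$,
\[
V_D\wedge a_D^{-2}\le(A_D\wedge a_D^{-2})+(B_D\wedge a_D^{-2})\le\frac{17}q\,\tilde r^2\big(\theta_0,\B(b,\kappa)\big).
\]
Maximize over $D$ and use Lemma \ref{l:bal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:price}]
Part (i) follows from Proposition \ref{p:free}, since $\Pi_\kappa\ge1$. For part (ii), fix any $b$. By Theorem \ref{thm:local} and the monotonicity of $\rho_\kappa$, some $b'\in\B(b,\kappa)$ satisfies $r^2(\Psi,\theta_0,b')\ge c\rho_\kappa^2(b)\ge c\rho_\kappa^2(b')$. This accounts for the term $1$ in (\ref{Pi}). Proposition \ref{p:price} accounts for the supremum over $S$.
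\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
(i) Write $m=m(b)$ and $R=R(b)$. By (\ref{R}), $a_m^{-2}\le R^2$. In view of Proposition \ref{p:free}, it remains to show that $\rho_\infty^2(b)\le2R^2$. By Lemma \ref{l:bal}, there is $d\ge0$ with $A_d\vee a_{d+1}^{-2}\le R^2$. Take $D=d\wedge(m-1)$. Then $a_{D+1}^{-2}\le R^2$. Since $\theta_0\in\Ea$ and $b_j\ge\sigma$ for $j<m$,
\[
V_D\le A_D+\sum_{j\le D}\frac{\sigma^2\theta_{0,j}^2}{b_j^2}\le R^2+\sup_{j<m}\frac{\sigma^2}{a_j^2b_j^2}\le2R^2 .
\]

(ii) Proposition \ref{p:lower}(i) gives the first term of (\ref{R}), for any $\theta_0$. Let $k$ attain the second maximum in (\ref{R}), and let $\theta_{0,j}=a_k^{-1}\one\{j=k\}$. Put $d=q\kappa(\sigma\wedge b_k)$ and $b_j^0=b_j+d\,\one\{j=k\}$, so that $b^0\in\B(b,\kappa)$. Let $\theta=(1+d/b_k)\theta_0$. Then $b\theta=b^0\theta_0$, $\theta-\theta_0\in\Ea$, and
\[
\|\theta-\theta_0\|^2=q^2\kappa^2a_k^{-2}(1\wedge\sigma^2/b_k^2).
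\]
Lemma \ref{l:mix}(b), with $J=\{k\}$, $\pi_k=1$ and $\mathcal A=\{\omega_k=1\}$, gives $\Pb_{\theta,b}(\Psi=0)>\beta$.
\end{proof}

\subsection{Specific Cases}

\begin{proof}[Proof of Proposition \ref{p:cases}]
(i) By (\ref{AB}) and Lemma \ref{l:bal}, $\rho_\kappa^2(b)$ has the order of the larger of $\max_D(A_D\wedge a_D^{-2})$ and $\max_D(B_D\wedge a_D^{-2})$. We have $A_D\asymp\eps^2D^{2t+1/2}$, and $B_D\asymp\sigma^2D^{2t-2p+1/2}$ when $\kappa=\infty$. Balancing each of these with $D^{-2s}$ gives the stated terms.

For constant $\kappa\in(0,\infty)$, let $n=\lceil\sigma^{-2/(2t-1/2)}\rceil$, so that $\sigma^2n^{2t-2p+1/2}\asymp n^{1-2p}$. The choice $S=[D]\setminus[n]$ shows that every $B_D$ is at most of order $n^{1-2p}$. For $D=2n$, either $S$ or its complement contains half of the indices in $(n,2n]$, so $B_{2n}\asymp n^{1-2p}$. Finally, $a_{2n}^{-2}\asymp n^{-2s}\ge n^{1-2p}$. Hence $\max_D(B_D\wedge a_D^{-2})\asymp n^{1-2p}$.

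(ii) Here $\lambda_j=1$ and $u_j=\eps^2/\sigma^2$. Among sets of size $n$, the best one in (\ref{Pi}) is $[n]$, so
\[
\Pi_\kappa=1\vee\max_{n\in\N}\ \min\Big\{n^{1/4},\ \frac{\sigma^2}{\eps^2\sqrt n\,a_n^2}\Big\}.
\]
Both claims follow by balancing the two terms.

(iii) Let $k=\max S$. Since $\lambda=\sigma^2u/\eps^2$, the product of the two terms in (\ref{Pi}) is at most $\sigma^2/(\eps a_k)^2$. The second term is at most $(a_k\theta_{0,k})^{-2}$. Their minimum is therefore at most of order $(\sigma/\eps)k^{-s}\wedge k^{2p-2s}$, which never exceeds $(\sigma/\eps)^{(2p-2s)/(2p-s)}$. This order is attained by $S=\{k\}$ with $k\asymp(\sigma/\eps)^{1/(2p-s)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baraud} Y. Baraud. Non-asymptotic minimax rates of testing in signal detection. \emph{Bernoulli}, 8:577--606, 2002.

\bibitem{CH} L. Cavalier and N. W. Hengartner. Adaptive estimation for inverse problems with noisy operators. \emph{Inverse Problems}, 21:1345--1361, 2005.

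\bibitem{ISS} Yu. I. Ingster, T. Sapatinas and I. A. Suslina. Minimax signal detection in ill-posed inverse problems. \emph{Ann. Statist.}, 40:1524--1549, 2012.

\bibitem{IS} Yu. I. Ingster and I. A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Lecture Notes in Statistics 169, Springer, 2003.

\bibitem{JS} J. Johannes and M. Schwarz. Adaptive Gaussian inverse regression with partially unknown operator. \emph{Comm. Statist. Theory Methods}, 42:1343--1362, 2013.

\bibitem{Kroll} M. Kroll. Rate optimal estimation of quadratic functionals in inverse problems with partially unknown operator and application to testing problems. \emph{ESAIM Probab. Stat.}, 23:524--551, 2019.

\bibitem{LLM} B. Laurent, J.-M. Loubes and C. Marteau. Non asymptotic minimax rates of testing in signal detection with heterogeneous variances. \emph{Electron. J. Stat.}, 6:91--122, 2012.

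\bibitem{MS} C. Marteau and T. Sapatinas. Minimax goodness-of-fit testing in ill-posed inverse problems with partially unknown operators. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53, 2017. arXiv:1503.08562.

\bibitem{MS25} C. Marteau and T. Sapatinas. Minimax testing in a statistical inverse problem with unknown operator. arXiv:2509.01567, 2025.

\bibitem{SJ} S. Schluttenhofer and J. Johannes. Adaptive minimax testing in inverse Gaussian sequence space models. arXiv:2002.07623, 2020.

\bibitem{Tsybakov} A. B. Tsybakov. Aggregation and minimax optimality in high-dimensional estimation. In \emph{Proceedings of the International Congress of Mathematicians}, Seoul, 2014.

\end{thebibliography}

\end{document}
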